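\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Fd}{\mathcal{F}_\delta}
\newcommand{\fr}{d_\mathrm{F}}
\newcommand{\frmin}{d_\mathrm{F}^{\,\min}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{The Fr\'echet Distance Between Uncertain Curves\\ with Finitely Many Edge Orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of placing the vertices of two curves in given uncertainty regions so that their Fr\'echet distance is as small as possible. Buchin, L\"offler, Ophelders, Popov, Urhausen, and Verbeek solved the decision problem for intervals in~1D in $O(mn)$ time. They conjectured that their approach remains polynomial for rectilinear curves in the plane, and asked which restrictions on the edge directions make the problem tractable.

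We classify the problem for box regions in every fixed dimension~$d$, for every finite spanning set of edge orientations, and for every efficiently computable norm. With $d$ orientations and a unit ball that is a box aligned with them, the distance can be computed in polynomial time. With $d$ orientations and any other norm, the problem is NP-hard, but has a fully polynomial-time approximation scheme. With more than $d$ orientations, it is NP-hard to decide whether the distance is zero. In particular, the conjecture is false in the Euclidean plane.

We also improve the bound in~1D. For $m \le n$, we solve the decision problem in $O(mn(\log\log n)^2/\log^2 n + n\log\log n)$ time, and we compute the exact distance with an extra factor of $O(\log n)$.
\end{abstract}

\section{Introduction}
Two curves have \emph{Fr\'echet distance} at most $\delta$ if two points can traverse them, without backtracking, while staying within distance $\delta$ of each other. For polygonal curves with $m$ and $n$ vertices, Alt and Godau~\cite{altgodau} test this in $O(mn)$ time. A line of work on logarithmic improvements~\cite{agarwal,soviets,chenghuang} has recently led to algorithms by Chan and Hair~\cite{chanhair} that save almost two logarithmic factors. Polynomial improvements would refute the orthogonal vectors hypothesis~\cite{bringmann}, already in~1D~\cite{sethsays}. There is an exception in~1D when $m$ is much smaller than $n$: Blank and Driemel~\cite{blankdriemel} then compute the distance in $O(m^2\log^2 n + n\log n)$ time.

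When a curve comes from measurements, we may only know a region for each vertex. The \emph{lower bound} problem asks for the smallest Fr\'echet distance over all placements of the vertices in their regions. Ahn et al.~\cite{ahn} solve it in polynomial time for the discrete Fr\'echet distance. For the continuous distance, Buchin, Fan, L\"offler, Popov, Raichel, and Roeloffzen~\cite{icalp} show NP-hardness in the plane. They also give a polynomial-time algorithm for finite regions, and an approximation scheme for the case that the diameters of the regions exceed the distance by at most a polynomial factor.

The closest work to this paper is by Buchin, L\"offler, Ophelders, Popov, Urhausen, and Verbeek~\cite{source}. They describe a framework that propagates sets of reachable positions and directions. Their main theorem is that it solves the decision problem for intervals in~1D in $O(mn)$ time. They suggest that the difficulty of the problem is governed by the number of edge directions, and conjecture that the framework is polynomial in the plane when all edges are horizontal or vertical. They leave open both this conjecture and the classification of such restricted settings~\cite[Section~3]{source}. We know of no later progress on these questions or on the running time in~1D.

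We resolve both questions for box regions and finite sets of orientations; see Table~\ref{tab:results}. The polynomial-time result extends from~1D to rectilinear curves in any fixed dimension under the maximum norm. It also extends from decision to optimisation, and from intervals to arbitrary finite unions of boxes. Up to a change of coordinates, this is the only tractable setting, unless $\mathrm{P} = \mathrm{NP}$. So the number of directions does not determine the complexity on its own: rectilinear curves in the plane are easy under $\ell_\infty$ and hard under $\ell_2$ and $\ell_1$. For the Euclidean norm we also show, without any complexity assumption, that the sets propagated by the framework can have exponential complexity. We give the algorithms in Section~\ref{sec:rect} and the hardness constructions in Section~\ref{sec:hard}.

\begin{table}[ht]
\centering
\caption{The lower bound problem in $\R^d$ for fixed $d$, with boxes as regions. The allowed orientations include the coordinate axes.}
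\label{tab:results}
\smallskip
\begin{tabular}{l l l l}
\toprule
Orientations & Unit ball & Exact & Approximate\\
\midrule
exactly $d$ & a box & polynomial (Theorem~\ref{thm:rect}) & --\\
exactly $d$ & not a box & NP-hard (Theorem~\ref{thm:norm}) & FPTAS (Theorem~\ref{thm:rect})\\
more than $d$ & any & NP-hard (Theorem~\ref{thm:more}) & NP-hard for any ratio (Theorem~\ref{thm:more})\\
\bottomrule
\end{tabular}
\end{table}

In Section~\ref{sec:1d} we return to intervals in~1D and go below $O(mn)$, both for the decision problem and for the exact value. We also show that a polynomial improvement would refute the orthogonal vectors hypothesis even when $m$ is much smaller than $n$. So the result of Blank and Driemel is unlikely to extend to uncertain curves.

Two points remain open. Our bound for the exact value in~1D is about a logarithmic factor above that of Chan and Hair for precise curves. Furthermore, Theorem~\ref{thm:norm} uses two uncertain curves and some two-dimensional boxes; it does not cover the special cases where one curve is precise or all regions are axis-parallel segments.

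\section{Preliminaries}
We mostly follow the notation of~\cite{source}. Let $[n] = \{1, \dots, n\}$, let $\mathbf{e}_1, \dots, \mathbf{e}_d$ be the standard basis of $\R^d$, and let $\sqcup$ denote concatenation of sequences. We identify a sequence of points $\pi$ with the polygonal curve through them, and write $\pi(i)$ for its $i$-th vertex. A \emph{matching} of two curves is a pair of continuous non-decreasing traversals over a common time interval. Its \emph{cost} is the largest distance between the two moving points, and $\fr(\pi, \sigma)$ is the minimum cost of a matching. We often use that norms are convex: if two points move linearly and are within distance $\delta$ at the start and at the end, then they are within distance $\delta$ throughout.

An \emph{uncertain curve} $\U = \langle u_1, \dots, u_m\rangle$ is a sequence of regions in $\R^d$. A \emph{realisation} $\pi \Subset \U$ has $\pi(i) \in u_i$ for all $i$. Let $\C$ be a finite set of rational lines through the origin that spans $\R^d$; we call them \emph{orientations}. A curve is \emph{$\C$-oriented} if each edge has length zero or is parallel to a line in $\C$. After a linear change of coordinates, $\C$ contains the coordinate axes. If it contains nothing else, we call the curves \emph{rectilinear}. A \emph{box} is a product of $d$ compact intervals, which may be single points. In~1D every curve is rectilinear and boxes are intervals. Define
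\[\frmin(\U, \V) = \min\{\fr(\pi, \sigma) \mid \pi \Subset \U \text{ and } \sigma \Subset \V \text{ are $\C$-oriented}\}\,,\]
where the minimum of the empty set is $\infty$.

\begin{problem}\label{prob}
Given $\U = \langle u_1, \dots, u_m\rangle$, $\V = \langle v_1, \dots, v_n\rangle$, and $\delta \ge 0$, decide whether $\frmin(\U, \V) \le \delta$.
\end{problem}

The dimension, the set $\C$, and the norm are fixed. We assume that the norm is \emph{efficiently computable}: for rational $x$, we can approximate $\norm{x}$ within $2^{-k}$ in time polynomial in $k$ and the size of $x$. This covers $\ell_p$ for rational $p$ and all rational polytopal norms. Exact running times refer to the real RAM with $O(\log n)$-bit integer words and table lookup, as in~\cite{chanhair}. Hardness and approximation results refer to rational input in binary. For hardness we reduce from the NP-complete problem \textsc{Partition}~\cite{gj}: given positive integers $a_1, \dots, a_k$ with sum $W$, is there a subset with sum $W/2$?

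\section{Lower Bound Fr\'echet Distance: Rectilinear Curves}\label{sec:rect}
In this section the curves are rectilinear and each region is a finite union of boxes. Let $N$ be the total number of boxes, let $E \subset \R$ be the set of all coordinates of their corners, and let $K = m + n$. We show that it suffices to consider polynomially many values for each coordinate.

\subparagraph{Walks.}
We use the states of the framework of~\cite{source}. A \emph{state} $(i, j, s, t, p, q)$ consists of indices $i \in [m]$ and $j \in [n]$, directions $s, t \in \{\pm\mathbf{e}_1, \dots, \pm\mathbf{e}_d\}$, and a \emph{position} $(p, q) \in \R^d \times \R^d$. There are two kinds of moves.
\begin{itemize}
\item An \emph{advance} replaces $(p, q)$ by $(p + as, q + bt)$ with $a, b \ge 0$. We require $a = 0$ if $i = m$, and $b = 0$ if $j = n$.
\item A \emph{turn} on $\U$ is allowed if $i < m$ and $p \in u_{i + 1}$. It increments $i$ and picks any new $s$. Turns on $\V$ are symmetric.
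\end{itemize}
A \emph{walk} starts with $i = j = 1$, $p \in u_1$, and $q \in v_1$, and ends with $i = m$ and $j = n$. Its cost is the largest value of $\norm{p - q}$ over its states. By convexity, a walk gives two rectilinear realisations and a matching of the same cost. Conversely, a matching gives a walk of no greater cost if we record the position whenever a vertex is reached. So we need a cheapest walk. By merging advances, we may assume that there is exactly one advance before each turn, so a walk has fewer than $K$ positions.

The \emph{type} of a walk specifies the order of the turns, the directions, and for each vertex a box of its region that contains it. Fix a type and treat the coordinates of the positions as variables. They form a walk of that type if and only if they satisfy a system of \emph{bounds} $x \ge e$ and $x \le e$ with $e \in E$, and of inequalities $x \ge x'$. Each inequality relates the same coordinate of two successive positions on one curve. The solution set is compact and there are finitely many types, so a cheapest walk exists whenever any walk does.

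\subparagraph{Candidate coordinates.}
We restrict the cost by adding, for each position $(p, q)$ and each coordinate, an \emph{offset constraint} $a \le x - x' \le b$, where $x$ and $x'$ are that coordinate of $p$ and $q$. The result is a system of difference constraints. Draw an arc of weight $w$ from $x'$ to $x$ for each inequality $x \ge x' + w$. An offset constraint gives two opposite arcs of weights $a$ and $-b$, and all other arcs have weight zero.

\begin{lemma}\label{lem:least}
Suppose that no cycle has positive weight, which is the case if the system has a solution. Assign to each variable $x$ the maximum of $e + w$ over all simple paths of weight $w$ that end at $x$ and start at a variable with lower bound $e$. The system has a solution if and only if this assignment is one. Each such path has at most $K$ arcs of non-zero weight.
\end{lemma}
\begin{proof}
Each coordinate is monotone along an edge of a curve, so every variable is reachable from a variable with a lower bound. Since no cycle is positive, the maximum over simple paths equals the maximum over all paths. So the assignment satisfies all lower bounds and all arcs. Every solution is at least as large in every variable, so if some solution satisfies the upper bounds, then so does the assignment. Finally, a simple path stays within one coordinate and uses at most one offset arc per position.
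\end{proof}

The next lemma is analogous to the argument with chains of vertices that Buchin et al.~\cite{source} use for the weak Fr\'echet distance in~1D.

\begin{lemma}\label{lem:crit}
Consider the norm $\ell_\infty$. If there is a walk of cost at most $\delta$, then there is one with all coordinates in $\{e - k\delta \mid e \in E,\ 0 \le k \le K\}$. If $\frmin(\U, \V)$ is finite, then it equals $(e - e')/k$ for some $e, e' \in E$ and $k \in [K]$.
\end{lemma}
\begin{proof}
Use the offset constraints $-\delta \le x - x' \le \delta$. No arc is positive, and the first claim follows from Lemma~\ref{lem:least}. By the same lemma, a type admits cost at most $\delta$ if and only if $e - k\delta \le e'$ for every simple path with $k$ offset arcs from a lower bound $e$ to an upper bound $e'$. The least such $\delta \ge 0$ is zero or makes one of these inequalities with $k \ge 1$ tight.
\end{proof}

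For a finite set $X \subset \R$, the states with all coordinates in $X$ form a graph of size $mn\lvert X\rvert^{O(d)}$. We find a cheapest walk among them with a bottleneck path computation.

\begin{theorem}\label{thm:rect}
Consider rectilinear curves in $\R^d$ whose regions are unions of $N$ boxes in total.
\begin{enumerate}
\item If the unit ball is a box, we can compute $\frmin(\U, \V)$ and optimal realisations in $N^{O(d)}$ time.
\item For any efficiently computable norm and any $\eps \in (0, 1]$, we can compute realisations with Fr\'echet distance at most $(1 + \eps)\frmin(\U, \V)$, if any realisations exist, in time polynomial in $1/\eps$ and the input size.
\end{enumerate}
\end{theorem}
\begin{proof}
For the first part, scale the axes so that the norm is $\ell_\infty$. Lemma~\ref{lem:crit} gives $O(N^3)$ candidates for the distance, and lets us test each of them with $\lvert X\rvert = O(N^2)$.

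For the second part, let $C$ be an integer with $\norm{x}_\infty/C \le \norm{x} \le C\norm{x}_\infty$ for all $x$. Let $\delta^*$ be the optimum, and compute the optimum $\lambda$ for $\ell_\infty$. If $\lambda$ is $0$ or $\infty$, we are done. Otherwise $\lambda/C \le \delta^* \le C\lambda$. Set $\gamma = \eps\lambda/(3C^2)$ and $Z = \lceil 3C^4/\eps\rceil$.

In an optimal walk, each coordinate $\xi$ of each difference $p - q$ satisfies $\lvert\xi\rvert \le C^2\lambda \le Z\gamma$. Keep the type of this walk, and constrain that coordinate to lie between $\gamma\lfloor\xi/\gamma\rfloor$ and $\gamma\lceil\xi/\gamma\rceil$. By Lemma~\ref{lem:least}, this system has a solution with all coordinates in
\[X = \{e + k\gamma \mid e \in E,\ k \in \mathbb{Z},\ \lvert k\rvert \le KZ\}\,,\]
and that solution has cost at most $\delta^* + C\gamma$. We have $\lvert X\rvert = O(N^2/\eps)$. Computing a cheapest walk over $X$, with norms approximated within $C\gamma$, gives a walk of cost at most $\delta^* + 3C\gamma \le (1 + \eps)\delta^*$.
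\end{proof}

\section{Lower Bound Fr\'echet Distance: One Dimension}\label{sec:1d}
We now let $d = 1$, assume that each region is a single interval, and assume $m \le n$ and $n \ge 2$. We first turn the propagation of~\cite{source} into an explicit recurrence on a constant number of values. We then speed it up with table lookup and use it to compute the exact distance.

\subparagraph{Recurrence.}
Let $\Fd = \{(p, q) \in \R^2 \mid \lvert p - q\rvert \le \delta\}$. Let $U_{i, j}$ be the set of pairs $(p, q)$ for which there are $\pi \Subset \langle u_1, \dots, u_i\rangle$ and $\sigma \Subset \langle v_1, \dots, v_j\rangle$ with
\[\pi(i) = p\,,\qquad \sigma(j) \le q\,,\qquad \fr(\pi, \sigma \sqcup q) \le \delta\,.\]
Define $D_{i, j}$ in the same way with $\sigma(j) \ge q$. Define $R_{i, j}$ by the conditions $\sigma(j) = q$, $\pi(i) \le p$, and $\fr(\pi \sqcup p, \sigma) \le \delta$, and define $L_{i, j}$ likewise with $\pi(i) \ge p$. These are the four regions of~\cite{source}. We have $\frmin(\U, \V) \le \delta$ if and only if $U_{m, n - 1} \cup D_{m, n - 1}$ meets $\R \times v_n$.

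It suffices to describe $U_{i, j}$, since the other regions follow by negating all coordinates or exchanging the curves. For $A \subseteq \R^2$, let $p^-(A)$ and $p^+(A)$ be the least and greatest first coordinate in $A$, and define $q^-(A)$ and $q^+(A)$ similarly for the second coordinate. A condition that refers to an empty set is false. Write $v_j = [l, r]$. Directly from the definition,
\begin{align*}
U_{1, j} &= \Fd \cap \Big(\Big(u_1 \cap \bigcap_{b \le j}(v_b + [-\delta, \delta])\Big) \times [l, \infty)\Big)\,,\\
U_{i, 1} &= \Fd \cap \big(u_i \times [q^-(U_{i - 1, 1}), \infty)\big)\qquad\text{for $i \ge 2$.}
\end{align*}

\begin{lemma}\label{lem:rec}
Let $i, j \ge 2$, and let $U', D', R', L'$ be the regions with index $(i - 1, j - 1)$. Then $U_{i, j}$ consists of the pairs $(p, q) \in \Fd$ with $p \in u_i$ and $q \ge l$ that satisfy at least one of the following:
\begin{enumerate}
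\item $q^-(U_{i - 1, j}) \le q$;
\item $q^-(U') \le \min(q, r)$;
\item $q^-(D' \cap (\R \times v_j)) \le q$;
\item $q^+(D') \ge l$ and $p \le \min(q^+(D'), r) + \delta$;
\item $p^-(R') \le \min(p, r + \delta)$;
\item $p \le \min(p^+(L'), r + \delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
First we show that each condition is sufficient. Let $(p_0, q_0)$ be a pair that attains the extreme value in the condition. We extend its witness and its matching by linear moves. In case~1 we move straight to $(p, q)$. In the other cases we move to a pair $(z, y) \in \Fd$, set $\sigma(j) = y$, and move on to $(p, q)$. This is valid if $l \le y \le \min(q, r)$, the point $z$ lies between $p_0$ and $p$, and the unfinished edge of the witness keeps its direction. We choose $(z, y)$ as follows.
\begin{itemize}
\item In case~2, let $y = \max(q_0, l)$. Then $p_0 \le y + \delta$ and $p \ge y - \delta$, so some $z$ between $p_0$ and $p$ is within $\delta$ of $y$.
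\item In case~3, let $(z, y) = (p_0, q_0)$.
\item In case~4, let $(z, y) = (p, \min(q, q_0, r))$.
\item In case~5, we have $p_0 \le \min(q, r) + \delta$ and $p \ge l - \delta$. So some $z \in [p_0, p]$ and $y \in [l, \min(q, r)]$ are within $\delta$ of each other.
\item In case~6, let $(z, y) = (p, \min(q, r))$.
\end{itemize}

Conversely, take a witness for $(p, q) \in U_{i, j}$ with a matching of cost at most $\delta$, and let $y = \sigma(j)$. Let $\tau$ be a time at which the matching is at vertex $i - 1$ of $\pi$, and let $(p_0, q_0)$ be the pair matched at that time. Let $\theta' \le \theta$ be times at which it is at vertices $j - 1$ and $j$ of $\sigma$. If $\tau \ge \theta$, then $(p_0, q_0) \in U_{i - 1, j}$ and $q_0 \le q$, which gives condition~1. Otherwise $y$ is matched to a point $z$ on the last edge of $\pi$, and $z \le y + \delta$.

Suppose that $\theta' \le \tau < \theta$. If $\sigma(j - 1) \le y$, then $(p_0, q_0) \in U'$ and $q_0 \le y$, which gives condition~2. Otherwise $(p_0, q_0) \in D'$ and $q_0 \ge y$. As $z$ lies between $p_0$ and $p$, we have $p \le y + \delta$ or $p_0 \le y + \delta$. The former gives condition~4. In the latter case, $p_0 \ge q_0 - \delta \ge y - \delta$, so $(p_0, y) \in D'$, which gives condition~3.

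Finally, suppose that $\tau < \theta'$. Then $\sigma(j - 1)$ is matched to a point $z'$ on the last edge of $\pi$, no later than $z$. If $p_0 \le p$, then $(z', \sigma(j - 1)) \in R'$ and $z' \le z \le p$, which gives condition~5. Otherwise that pair is in $L'$ and $p \le z \le z'$, which gives condition~6.
\end{proof}

So every region is the intersection of $\Fd$ with a union of at most six axis-parallel rectangles, possibly unbounded. Call the list of these rectangles for the four regions the \emph{record} $T_{i, j}$. A non-empty rectangle $[a, a'] \times [b, b']$ meets $\Fd$ if and only if $a \le b' + \delta$ and $b \le a' + \delta$. The intersection then has $q^- = \max(b, a - \delta)$, and the other extremes are similar. Hence $T_{i, j}$ is computed from $T_{i - 1, j}$, $T_{i, j - 1}$, $T_{i - 1, j - 1}$, $u_i$, and $v_j$ in a constant number of steps, \emph{each of which compares two numbers or adds $\pm\delta$ to a number}. The records with $i = 1$ or $j = 1$ take $O(n)$ time in total.

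\subparagraph{Table lookup.}
We use two levels of blocks, as Chan and Hair~\cite{chanhair} do for precise curves; see also~\cite{agarwal}. In our recurrence, values pass between rows and columns and can be shifted by $\delta$ many times. The following encoding preserves all comparisons between such values.

\begin{lemma}\label{lem:encode}
Given reals $x_1, \dots, x_s$ and $\delta \ge 0$ and an integer $M \ge 1$, we can compute in $O(s\log(sM))$ time non-negative integers $\hat x_1, \dots, \hat x_s, \hat\delta$ of size $O(s^2M)$ such that $x_a - x_b - k\delta$ and $\hat x_a - \hat x_b - k\hat\delta$ have the same sign for all $a, b$ and all integers $\lvert k\rvert \le M$.
\end{lemma}
\begin{proof}
If $\delta = 0$, use ranks and $\hat\delta = 0$. Otherwise sort the numbers, translate the smallest to zero, and shorten each gap longer than $(M + 1)\delta$ to that length. This changes none of the signs. By binary search, write $x_a = k_a\delta + r_a$ with an integer $0 \le k_a \le s(M + 1)$ and $0 \le r_a < \delta$. The sign of $x_a - x_b - k\delta$ is that of $k_a - k_b - k$ if this is non-zero, and that of $r_a - r_b$ otherwise. So we can take $\hat\delta = s$ and $\hat x_a = sk_a + \hat r_a$, where $\hat r_a \in \{0, \dots, s - 1\}$ is the rank of $r_a$ among the distinct remainders.
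\end{proof}

\begin{lemma}\label{lem:decide}
Problem~\ref{prob} in~1D can be solved in $O(mn(\log\log n)^2/\log^2 n + n\log\log n)$ time.
\end{lemma}
\begin{proof}
Let $g = \lceil c\log n/\log\log n\rceil$ for a small constant $c > 0$, and let $G = g^3$. Divide the table of records into blocks of size $G \times G$ and these into mini-blocks of size $g \times g$, allowing smaller ones at the boundary. Process the blocks row by row.

The input of a block consists of its intervals and the records that border it on the left and below. It has $O(G)$ finite numbers $x_a$. Chains of dependencies in the block have length at most $2G$, so every finite number computed in it has the form $x_a + k\delta$ with $\lvert k\rvert = O(G)$. Apply Lemma~\ref{lem:encode} with a suitable $M = O(G)$, and represent $x_a + k\delta$ by the triple $(a, k, \hat x_a)$, which has $O(\log G)$ bits. These triples and $\hat\delta$ suffice to execute the recurrence.

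The input of a mini-block now has $O(g\log G)$ bits, which is at most $\frac12\log_2 n$ if $c$ is small enough. We precompute the top row and right column of records for all such inputs in $O(\sqrt{n}\,g^2)$ time. Keeping these rows and columns packed in words, we process each mini-block in constant time. At the end of a block, we convert its top row and right column back to real numbers.

Encoding and decoding take $O(G\log G)$ time per block. The total time is
\[O\big((m/G + 1)\,n\log G + (m/g + 1)\,n/g\big) = O(mn/g^2 + n\log\log n)\,.\qedhere\]
\end{proof}

\subparagraph{Exact value.}
We use parametric search on the encoding of Lemma~\ref{lem:encode}, which avoids listing the candidates of Lemma~\ref{lem:crit}. We need the following result of Cole~\cite{cole}. Given $n$ linear functions of a parameter, and a procedure that compares any number to an unknown value $\delta^*$, we can sort the functions by their values just below $\delta^*$ with $O(\log n)$ calls to the procedure and $O(n\log n)$ further time.

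\begin{theorem}\label{thm:1d}
For curves in~1D with $m \le n$ intervals, we can solve the decision problem in
\[O\big(mn(\log\log n)^2/\log^2 n + n\log\log n\big)\]
time, and we can compute $\frmin(\U, \V)$ in $O(mn(\log\log n)^2/\log n + n\log n\log\log n)$ time.
\end{theorem}
\begin{proof}
The first bound is Lemma~\ref{lem:decide}. Let $\delta^* = \frmin(\U, \V)$. One decision tells us whether $\delta^* = 0$, so assume that $\delta^* > 0$. We maintain an interval $(\alpha, \beta]$ that contains $\delta^*$, starting from $(0, \max E - \min E]$.

Run the algorithm of Lemma~\ref{lem:encode} on $E$ with $M = K$, treating $\delta$ as an unknown in $(\alpha, \beta)$. Each comparison asks for the sign of a linear function of $\delta$. A decision at its root shrinks the interval so that this sign is constant on $(\alpha, \beta)$. There are three stages.
\begin{enumerate}
\item The $O(n)$ comparisons of the gaps with $(M + 1)\delta$ are resolved by a binary search over their roots.
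\item The $O(n)$ binary searches for the $k_a$ run in parallel. Give each unfinished search a weight equal to its number of remaining options, and decide at the weighted median of the roots of their next comparisons. This advances searches with at least half of the total weight, so the total weight drops by a constant factor. It starts at $n^{O(1)}$, so there are $O(\log n)$ rounds of $O(n)$ time each.
\item The remainders are now linear functions of $\delta$. We merge identical functions and sort the rest with Cole's method.
\end{enumerate}
This takes $O(\log n)$ decisions and $O(n\log n)$ further time. The encoding is now the same for all $\delta \in (\alpha, \beta)$. So for $e, e' \in E$ and $k \in [K]$, the sign of $e - e' - k\delta$ is constant on $(\alpha, \beta)$, and this open interval contains no number $(e - e')/k$. By Lemma~\ref{lem:crit}, $\delta^* = \beta$.
\end{proof}

\subparagraph{Limits on further improvement.}
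The \textsc{Orthogonal Vectors} problem asks whether two sets $A, B \subseteq \{0, 1\}^k$ contain an orthogonal pair $a \in A$, $b \in B$. Reductions from it to the Fr\'echet distance go back to Bringmann~\cite{bringmann}, and Blank~\cite{blank} gives one for the discrete distance in~1D with $m$ much smaller than $n$. Intervals allow a short reduction for the continuous distance.

\begin{theorem}\label{thm:ov}
Fix $\alpha \in (0, 1]$ and $\eps > 0$. Suppose that we can decide in $O((mn)^{1 - \eps})$ time whether $\frmin(\U, \V) = 0$ in~1D when $m = \Theta(n^\alpha)$ and $\U$ is precise. Then \textsc{Orthogonal Vectors} on $N$ vectors can be solved in $N^{2 - \eps'}k^{O(1)}$ time for some $\eps' > 0$.
\end{theorem}
\begin{proof}
For $a \in A$ and $b \in B$, define sequences of length $2k - 1$:
\[\tau_a = \langle 2 - a_1, 3, 2 - a_2, 3, \dots, 3, 2 - a_k\rangle\,,\qquad
\omega_b = \langle [1 + b_1, 4], [3, 4], \dots, [3, 4], [1 + b_k, 4]\rangle\,.\]
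Then $\tau_a \Subset \omega_b$ if and only if $a$ and $b$ are orthogonal. Let
\[\U = \bigsqcup_{a \in A}\big(\langle 0, 4\rangle \sqcup \tau_a \sqcup \langle 4, -1, 4\rangle\big)\,,\qquad
\V = \mathcal{W} \sqcup \langle 0, 4\rangle \sqcup \bigsqcup_{b \in B}(\omega_b \sqcup 4) \sqcup \langle -1\rangle \sqcup \mathcal{W}\,,\]
where $\mathcal{W}$ consists of at least $\lvert\U\rvert$ copies of $[-1, 4]$. If $a$ and $b$ are orthogonal, realise $\omega_b$ as $\tau_a$, put all other $\omega_{b'}$ at $4$, and let the two copies of $\mathcal{W}$ trace the rest of $\U$. This gives distance zero.

Conversely, suppose that the distance is zero. The part of the realisation of $\V$ between the copies of $\mathcal{W}$ goes from $0$ via $4$ to $-1$. So its partner on $\U$ contains $4 \sqcup \tau_a \sqcup 4$ for some $a$. Between its ends this piece stays below $4$, so it is matched between two consecutive fixed vertices at $4$, which enclose some $\omega_b$. Its $2k - 1$ alternating extrema need $2k - 1$ vertices with the same values. Hence $\tau_a \Subset \omega_b$.

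The curves have lengths $O(k\lvert A\rvert)$ and $O(k\lvert B\rvert)$. Split $A$ into $O(N^{1 - \alpha})$ groups of at most $N^\alpha$ vectors, pad the curves to the required lengths, and solve one instance per group.
\end{proof}

\section{Hardness}\label{sec:hard}
We now show that the first part of Theorem~\ref{thm:rect} extends to no other norm and to no larger set of orientations. All regions are single boxes. Encoding partial sums in the position of a vertex is a known technique~\cite{shortcuts,icalp,minlink}, where it relies on edges of varying slope. Rectilinear edges cannot be used in that way.

\subsection{Other Norms}\label{sec:norm}
Assume that the curves are rectilinear and that the unit ball is not a box, so $d \ge 2$. Fix a rational $\delta > 0$ such that the ball $B$ of radius $\delta$ lies in $[-1, 1]^d$. We call direction $\mathbf{e}_2$ \emph{up}.

Each curve stores a number in its first coordinate and preserves it by moving vertically. In every round, the two curves jump past each other. A slanted part of the boundary of $B$ limits the length of a jump, and only one curve per round can make a slightly longer one. Both curves have to cover the same extra distance, which encodes \textsc{Partition}.

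\subparagraph{A flat piece of the ball.}
We first find a part of the boundary that is slanted and almost straight.

\begin{lemma}\label{lem:flat}
After permuting and reflecting the coordinates, there are rational constants $r, \lambda \in (0, 1]$ with the following property. Given a rational $\eps > 0$, we can compute in polynomial time a rational vector $c$ and rationals $\kappa \ge r/2$, $\mu \ge \lambda$, and $\rho > 0$ with $\max(\rho, \mu\rho) \le r/4$ such that:
\begin{enumerate}
\item[(i)] every point within $\ell_\infty$-distance $r$ of the segment from $-c$ to $c$ lies in $B$;
\item[(ii)] for $\lvert\xi\rvert \le \rho$, the point $c + \xi\mathbf{e}_1 + y\mathbf{e}_2$ lies in $B$ if $0 \le y \le \kappa - \mu\xi$, and lies outside $B$ if $y > \kappa - \mu\xi + \eps\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x$ in the interior of $B$, let $f_i(x)$ be the largest $i$-th coordinate of a point of $B$ on the line $x + \R\mathbf{e}_i$. This function is concave and thus continuous. Suppose that every $f_i$ is a constant $h_i$. By the symmetry of $B$, each of these lines meets the interior of $B$ exactly where its $i$-th coordinate is in $(-h_i, h_i)$. Changing one coordinate at a time shows that the interior is $\prod_i(-h_i, h_i)$, a contradiction.

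So some $f_i$, say $f_2$, is not constant. Any two rational interior points are joined by a rational rectilinear path in the interior. So $f_2$ differs at the ends of some rational axis-parallel segment in the interior. That segment is not vertical, and we may assume that it points in direction $\mathbf{e}_1$ and that $f_2$ is smaller at its end $c_0$. Choose a rational interval $I = [0, t_1]$ with $t_1 > 0$ such that $c_0 + t\mathbf{e}_1$ is interior for all $t \in I$, and let
\[f(t) = \max\{y \mid c_0 + t\mathbf{e}_1 + y\mathbf{e}_2 \in B\}\,.\]
By concavity, all secant slopes of $f$ on $I$ lie in $[-\Lambda, -2\lambda]$ for some constants $\Lambda$ and $\lambda \in (0, 1]$. By compactness and convexity, there is an $r$ such that (i) holds for every $c = c_0 + t\mathbf{e}_1$ with $t \in I$. In particular $f \ge r$ on $I$.

We can approximate $f(t)$ to $k$ bits in polynomial time by bisection. Indeed, the function $y \mapsto \norm{c_0 + t\mathbf{e}_1 + y\mathbf{e}_2}$ is convex, and at $y = 0$ it is below $\delta$ by a constant. So if its value at $y \ge 0$ is within $\zeta$ of $\delta$, then $\lvert y - f(t)\rvert = O(\zeta)$.

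We may assume $\eps \le \lambda$. Let $\zeta = \eps/10$, and divide $I$ into $2^k + 1$ cells of length $\rho$, where $k = O(1 + \log(1/\eps))$ is such that $2^k\zeta \ge \Lambda + 2\zeta$ and $(\Lambda + 1)\rho \le r/4$. We can approximate the secant slope of any cell within $\zeta$. From the first cell to the last, the approximate slope drops by at most $\Lambda + 2\zeta$. Halve this range $k$ times, always keeping the half with the smaller drop. We obtain two adjacent cells with an approximate drop of at most $\zeta$, so their true slopes differ by at most $3\zeta$.

Let $t_0$ be their common endpoint, and let $-\mu$ be the approximate slope of the left cell. By concavity, on both cells $f$ lies between the two secant lines. Hence $\lvert f(t_0 + \xi) - f(t_0) + \mu\xi\rvert \le 4\zeta\rho$ for $\lvert\xi\rvert \le \rho$. Take $c = c_0 + t_0\mathbf{e}_1$ and a rational $\kappa \in [f(t_0) - 6\zeta\rho, f(t_0) - 4\zeta\rho]$. Then $\kappa - \mu\xi \le f(t_0 + \xi) \le \kappa - \mu\xi + \eps\rho$, which gives~(ii). The bounds on $\kappa$ and $\mu$ follow from $f \ge r$ and $\lambda \le \mu \le \Lambda + 1$.
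\end{proof}

Given an instance $a_1, \dots, a_k$ of \textsc{Partition} with sum $W$, apply the lemma with $\eps = \lambda/(8kW)$. Set
\[\alpha_i = \rho a_i/W\,,\qquad \eta = 2\eps\rho/\mu\,,\qquad\text{so that}\quad k\eta \le \rho/(4W)\,.\]
Both $c$ and $c + \kappa\mathbf{e}_2$ lie in $B$, so $\kappa \le 2$.

We say that the point $o - s\mathbf{e}_1 + h\mathbf{e}_2$ has \emph{lead} $s$ and \emph{height} $h$ with respect to the \emph{anchor} $o$. For a number or interval $H$, the points with lead in $[0, \rho]$ and height in $H$ form a box. We write $\langle o; H_1, \dots, H_l\rangle$ for a sequence of such boxes with anchor $o$. If two consecutive boxes have the same anchor and disjoint heights, then the edge between them is vertical and preserves the lead. Call two points \emph{level} if their anchors differ by $\pm c$, their leads are in $[0, \rho]$, and their heights differ by at most $r$. By~(i), level points are within distance $\delta$.

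\subparagraph{Jump level.}
Let $\Gamma$ be a precise rectilinear path from $c$ to $-c$ that stays within $\ell_\infty$-distance $r/2$ of the segment between them; $O(1/r)$ vertices suffice. For $h > 0$ and $0 \le \alpha \le \rho$, define the \emph{jump gadget}
\[\mathrm{JG}(o, h, \alpha) = \langle o + c;\ h + \kappa,\ [0, h],\ h + \kappa - \mu\alpha,\ h\rangle \sqcup (\Gamma + o + h\mathbf{e}_2) \sqcup \langle o - c;\ h,\ h - \kappa\rangle\,.\]
Its first three vertices are the \emph{first peak}, the \emph{valley}, and the \emph{second peak}. The \emph{short part} runs from the second peak to the end. Since $\mu\alpha < \kappa$, the first four vertices of a realisation have a common lead $s$, and the last two have a common lead $s'$. Any $s, s' \in [0, \rho]$ are possible, because the edges to and from the copy of $\Gamma$ are parallel to $\mathbf{e}_1$. We call $s' - s$ the \emph{gain}.

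\begin{lemma}\label{lem:jump}
Consider a realisation of $\mathrm{JG}(o, h, \alpha)$, and let $z \in [0, \rho]$.
\begin{enumerate}
\item Consider an upward edge with anchor $o$ and lead $z$. If the short part is matched to a piece of this edge at cost at most $\delta$, then the gain is at most $\alpha + \eta$. If the whole gadget is, then the gain is at most $\eta$.
\item Let $x$ be the point with anchor $o$, lead $z$, and height $h + \mu(z - s')$. If the gain is $\alpha$, then the short part is within distance $\delta$ of $x$. If the gain is $0$ and the valley has height $h$, then the whole gadget is.
\end{enumerate}
\end{lemma}
\begin{proof}
A peak has height $h + \kappa - b$, with $b = 0$ for the first and $b = \mu\alpha$ for the second. Take points with anchor $o$, lead $z$, and heights $y$ and $y'$. The peak minus the first point, and the second point minus the last vertex, are
\[c + (z - s)\mathbf{e}_1 + (h + \kappa - b - y)\mathbf{e}_2\qquad\text{and}\qquad c + (s' - z)\mathbf{e}_1 + (y' - h + \kappa)\mathbf{e}_2\,.\]
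If both vectors are in $B$, then (ii) gives
\[h - b - y \le -\mu(z - s) + \eps\rho\qquad\text{and}\qquad y' - h \le -\mu(s' - z) + \eps\rho\,.\]
On an upward edge we have $y \le y'$. Adding the inequalities cancels $z$ and gives $\mu(s' - s) \le b + 2\eps\rho$, which proves the first claim.

For the second claim, let $y = y' = h + \mu(z - s')$, and take the peak with $b = \mu(s' - s)$. Both vectors then have the form $c + \xi\mathbf{e}_1 + (\kappa - \mu\xi)\mathbf{e}_2$ with $\lvert\xi\rvert \le \rho$, so they are in $B$. If the gain is $0$, the second peak is lower than the first by $\mu\alpha \le r/4 \le \kappa - \mu\xi$, so (ii) covers it as well. All other vertices in question are covered by~(i), since $z$ and $\lvert y - h\rvert$ are at most $r/4$. The edges follow by convexity.
\end{proof}

\subparagraph{Round level.}
Let $o_1 = 0$ and $o_{i + 1} = o_i - 2c + 60\mathbf{e}_2$. Writing $o = o_i$, define \emph{round} $i$ of the two curves:
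\begin{align*}
\U_i &= \langle o + c;\ 0,\ [r, 42],\ 0,\ [r, 42],\ 0\rangle \sqcup \mathrm{JG}(o, 20, \alpha_i) \sqcup \langle o - c;\ 40 + \kappa,\ 0\rangle\,,\\
\V_i &= \langle o;\ 0,\ 20 + \kappa,\ 0,\ 40 + \kappa,\ 0\rangle \sqcup \mathrm{JG}(o - c, 40, \alpha_i)\,.
\end{align*}
Let $\U$ and $\V$ be the concatenations of their $k$ rounds, followed by $\langle o_{k + 1} + c; 0\rangle$ and $\langle o_{k + 1}; 0\rangle$, respectively. The box after $\U_i$ is $\langle o - c; 60\rangle$, and the box after $\V_i$ is $\langle o - 2c; 60\rangle$. So all edges outside the jump gadgets are vertical, and leads change only in jump gadgets. We restrict the first vertex of each curve to lead $0$.

\begin{lemma}\label{lem:complete}
For every $S \subseteq [k]$, there are realisations with Fr\'echet distance at most $\delta$ and final leads $\sum_{i \in S}\alpha_i$ on $\U$ and $\sum_{i \notin S}\alpha_i$ on $\V$.
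\end{lemma}
\begin{proof}
In round $i$, let the gains of $\pi \Subset \U$ and $\sigma \Subset \V$ be $(\alpha_i, 0)$ if $i \in S$, and $(0, \alpha_i)$ otherwise. All leads stay in $[0, \rho]$. A jump is matched as follows. The curves move up, level, to the height of the point $x$ of Lemma~\ref{lem:jump}. One curve waits at $x$. The other continues to the relevant peak, traverses the rest of its gadget, and moves up until it is level with $x$ again. This is possible because the height of $x$ is within $r/4$ of $h$, while the peaks have height at least $h + r/4$ and the last vertex has height at most $h - r/2$. At all other times the curves are level.

If $i \in S$, place the two vertices $[r, 42]$ of $\pi$ at height $r$, the valley of $\pi$ at $0$, and the valley of $\sigma$ at $40$. First $\sigma$ waits while $\pi$ traverses its first five vertices. Both go up to $20 + \kappa$ and down to $0$, and on the next ascent $\pi$ jumps from its second peak. Both go up to $40 + \kappa$ and down to $0$, and on the next ascent $\sigma$ jumps from its first peak. Both go up to $60$.

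If $i \notin S$, place the two vertices $[r, 42]$ at $20 + \kappa$ and $40 + \kappa$, the valley of $\pi$ at $20$, and the valley of $\sigma$ at $0$. The curves traverse their first five vertices together, and on the next ascent $\pi$ jumps from its first peak. Both go up to $40 + \kappa$ and down to $0$, and on the next ascent $\sigma$ jumps from its second peak. Both go up to $60$.
\end{proof}

\begin{lemma}\label{lem:sound}
Let $\pi \Subset \U$ and $\sigma \Subset \V$ be rectilinear with $\fr(\pi, \sigma) \le \delta$. In round $i$, both gains are at most $\alpha_i + \eta$, and at least one is at most $\eta$.
\end{lemma}
\begin{proof}
Fix a matching of cost at most $\delta$. Call the second coordinate of $x - o_i$ the \emph{altitude} of a point $x$. Matched points differ in altitude by at most $1$. Earlier rounds have negative altitude, and all vertices after round $i$ have altitude at least $57$.

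On $\pi$, let $Y$ be the vertex before the jump gadget, and let $T$ and $Y'$ be the two vertices after it. The altitudes of $Y$ and $Y'$ are in $[-1, 1]$, and that of $T$ is in $[39, 43]$. The gadget has altitude at most $21$, and its vertices other than the valley have altitude at least $19$. On $\sigma$, call the first five vertices $Z_1, T_1, Z_2, T_2, Z_3$. The $Z_j$ have altitude $0$, vertex $T_1$ has altitude in $[20, 22]$, and $T_2$ has altitude in $[40, 42]$. The vertices of the gadget other than the valley have altitude in $[38, 42]$. We name three upward edges:
\begin{itemize}
\item $e$ is the edge $Z_2T_2$ of $\sigma$, with anchor $o_i$;
\item $e'$ is the edge of $\sigma$ that leaves $Z_3$, with anchor $o_i$;
\item $e''$ is the edge of $\pi$ that leaves $Y'$, with anchor $o_i - c$.
\end{itemize}

\emph{The short part of $\sigma$ is matched into $e''$.} From its second peak on, $\sigma$ never drops below altitude $38$, so $\pi$ has already passed $Y'$. During the short part, $\pi$ has altitude at most $43$, so it does not reach the end of $e''$.

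\emph{The short part of $\pi$ is matched into $e$ or into $e'$.} Let $x$ be a point matched to the second peak of $\pi$; its altitude is in $[18, 22]$. From that peak, $\pi$ stays at altitude at least $19$ until $T$, and then descends to $Y'$. So from $x$, the curve $\sigma$ stays at altitude at least $18$ until it reaches $38$, and later returns to altitude at most $2$. The first property excludes the edges $Z_1T_1$, $T_1Z_2$, and $T_2Z_3$ for $x$. The second excludes the two edges at the valley of $\sigma$. So $x$ lies on $e$ or $e'$. During the short part, $\sigma$ has altitude at most $22$, so it stays on that edge.

By Lemma~\ref{lem:jump}, both gains are at most $\alpha_i + \eta$. It remains to show that one of the gadgets is matched into a single one of these edges as a whole.

Suppose that $x$ lies on $e'$. From $Y$ to its second peak, $\pi$ has altitude at most $21$. So the matched piece of $\sigma$ avoids $T_2$, starts at altitude at most $2$, and ends at $x$. All its points of altitude at least $18$ are therefore on $e'$, including the partner of the first peak of $\pi$. So the whole gadget of $\pi$ is matched into $e'$.

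Suppose that $x$ lies on $e$. Then $Z_3$ is matched to a point of altitude at most $1$ after the second peak of $\pi$, and hence after $T$. From there, $\pi$ can rise only along $e''$. The first peak of $\sigma$ comes after $Z_3$ and before the short part, so it is matched into $e''$. So the whole gadget of $\sigma$ is matched into $e''$.
\end{proof}

\subparagraph{Instance level.}
Finally, we restrict the last vertex of each curve to lead $\rho/2$.

\begin{theorem}\label{thm:norm}
Fix $d \ge 2$ and an efficiently computable norm whose unit ball is not a box. Then Problem~\ref{prob} is NP-hard for rectilinear curves with boxes as regions.
\end{theorem}
\begin{proof}
The curves have $O(k)$ vertices and can be computed in polynomial time. If the \textsc{Partition} instance has a solution, then $\frmin(\U, \V) \le \delta$ by Lemma~\ref{lem:complete}. Conversely, take realisations with Fr\'echet distance at most $\delta$, and let $S$ be the set of rounds in which the gain on $\U$ exceeds $\eta$. By Lemma~\ref{lem:sound}, the final leads $s_\U$ and $s_\V$ satisfy
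\begin{equation}\label{eq:leads}
s_\U \le \sum_{i \in S}\alpha_i + \frac{\rho}{4W}\,,\qquad s_\V \le \sum_{i \notin S}\alpha_i + \frac{\rho}{4W}\,.
\end{equation}
Both leads equal $\rho/2$, so $\lvert\sum_{i \in S}a_i - W/2\rvert \le 1/4$. As the $a_i$ are integers, $\sum_{i \in S}a_i = W/2$.
\end{proof}

The framework of~\cite{source} computes the set of pairs of last vertices of all realisations with Fr\'echet distance at most $\delta$. The construction shows that this set can be too complex to list.

\begin{corollary}
For rectilinear curves in the Euclidean plane with $O(k)$ rectangles as regions, the set of feasible pairs of last vertices can meet a line in at least $2^k$ connected components. It is then not a union of fewer than $\Omega(2^k)$ pieces that are convex or have bounded algebraic complexity.
\end{corollary}
\begin{proof}
Take $a_i = 2^{i - 1}$, leave the final leads unrestricted, and consider the line $s_\U + s_\V = \rho$. By Lemma~\ref{lem:complete}, the $2^k$ points on it with $s_\U = j\rho/W$ for $j = 0, \dots, W$ are feasible. By~\eqref{eq:leads}, every feasible point on it has $s_\U$ within $\rho/(4W)$ of one of these values.
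\end{proof}

\subsection{More Orientations}
Now assume that $\C$ contains a line other than the axes. Its direction $w$ has at least two non-zero coordinates, say the first two. Here a single curve can encode the choices, and the norm plays no role.

\begin{lemma}\label{lem:shifts}
There is a rational vector $z$ such that
\[T = \{t \in \R \mid z + t\mathbf{e}_1 \text{ is a sum of $d - 1$ vectors, each on a line of $\C$}\}\]
is a finite set of rationals whose two smallest elements are $0$ and $1$.
\end{lemma}
\begin{proof}
Choose a rational $z$ outside all subspaces spanned by $\mathbf{e}_1$ and at most $d - 2$ lines of $\C$; these are finitely many proper subspaces. If $z + t\mathbf{e}_1$ is a sum of $d - 1$ vectors on lines of $\C$, then these vectors form a basis together with $\mathbf{e}_1$. So the lines determine $t$, and $T$ is a finite set of rationals.

Each of $\{\mathbf{e}_2, \mathbf{e}_3, \dots, \mathbf{e}_d\}$ and $\{w, \mathbf{e}_3, \dots, \mathbf{e}_d\}$ forms a basis with $\mathbf{e}_1$, and so gives an element of $T$. If the two elements were equal to the same $t$, then $z + t\mathbf{e}_1$ would lie in the intersection of the two spans. That is the span of $\mathbf{e}_3, \dots, \mathbf{e}_d$, contrary to the choice of $z$. So $T$ has two smallest elements $t_0 < t_1$, and we replace $z$ by $(z + t_0\mathbf{e}_1)/(t_1 - t_0)$.
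\end{proof}

\begin{theorem}\label{thm:more}
Fix any norm and any finite set $\C$ of rational orientations that properly contains the axes. For boxes as regions, it is NP-hard to decide whether $\frmin(\U, \V) = 0$, even if it is known to be finite. So the distance cannot be approximated within any ratio in polynomial time, unless $\mathrm{P} = \mathrm{NP}$.
\end{theorem}
\begin{proof}
Take a \textsc{Partition} instance, and assume that $W$ is even. Let $Q$ be a common denominator of $T$, and let $M$ be an integer greater than $Q(W + 2)\max T$. Define
\[b_{2i - 1} = M^i + a_i\,,\qquad b_{2i} = M^i\qquad\text{for $i \in [k]$,}\qquad b = W/2 + \sum_{i \in [k]}M^i\,.\]
Consider the equation $\sum_j t_jb_j = b$ with all $t_j \in T$. Multiply it by $Q$ and compare digits in base $M$; there are no carries. The equation holds if and only if $t_{2i - 1} + t_{2i} = 1$ for all $i$ and $\sum_i t_{2i - 1}a_i = W/2$. Since $T \subset \{0\} \cup [1, \infty)$, the first condition forces all $t_j \in \{0, 1\}$. So the equation is solvable exactly if the \textsc{Partition} instance is.

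Let $\Omega$ be a large box around the origin, and for $j = 0, \dots, 2k$ let
\[S_j = \big((b_1 + \dots + b_j)z + \R\mathbf{e}_1\big) \cap \Omega\,.\]
Consider the sequence $S_0, \dots, S_{2k}$ with $d - 2$ copies of $\Omega$ between consecutive segments. A $\C$-oriented realisation has $d - 1$ edges from $S_{j - 1}$ to $S_j$, so it moves by $b_j(z + t_j\mathbf{e}_1)$ for some $t_j \in T$. Each such move can be made with edges of length $O(b_j)$. So a side length of $O(\sum_j b_j)$ suffices for $\Omega$ to allow all choices of the $t_j$ for the two curves below.

Obtain $\U$ from this sequence by replacing $S_0$ with the origin. Obtain $\V$ from it by replacing $S_{2k}$ with the point $(\sum_j b_j)z + b\mathbf{e}_1$. Both have $\C$-oriented realisations. If the equation is solvable, then one curve realises both, and the distance is zero. Otherwise the last vertices of any two realisations are at distance at least $\norm{\mathbf{e}_1}/Q$.
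\end{proof}

The same idea shows why Theorem~\ref{thm:rect} needs regions that are aligned with the orientations. In the plane, start at the origin and let the $j$-th further region be the segment $\{x + y = a_1 + \dots + a_j,\ x, y \ge 0\}$. Each rectilinear edge adds $a_j$ either to $x$ or to $y$. So it is already NP-hard to decide whether some rectilinear realisation ends at $(W/2, W/2)$.

\end{document}
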